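# A short proof of Milas's theorem on zeta values and differential operators on the supercircle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milas, extending Bloch, proved that a Lie superalgebra $\mathcal{SD}^+_{NS}$ of differential operators acts projectively on the Fock space of a boson and a fermion. He also showed that shifting the operators by zeta values turns the central terms into monomials. We obtain both statements at once by summing one instance of the Leibniz rule against an exponential weight. The central term appears directly as the integral of a polynomial.

## 1. Introduction

The main theorem of [M] is its Theorem 3.3, which constructs a projective representation of $\mathcal{SD}^+_{NS}$ by quadratic operators. It comes with five explicit commutator formulas (Theorem 3.2 there) and with the monomial central terms (§3.5 there). We prove all three. The other results of [M], on vertex algebra structures, characters and Dirichlet twists, are neither used nor reproved.

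**Known proofs.** Bloch [B] treated the bosonic case by computing commutators and applying an identity between power sums and Bernoulli numbers. Lepowsky [L] and Doyon–Lepowsky–Milas [DLM] derived it from vertex operator algebra identities in cylindrical coordinates. Milas computes five commutators of differential operators and five of quadratic fields, and compares them. He also gives a vertex-algebraic derivation. Cheng and Wang [CW] treat related superalgebras through $\widehat{\mathfrak{gl}}_{\infty|\infty}$.

The shortest route I know from existing methods is the standard one for spin and oscillator representations (cf. [KP], [KR]):

1. Compute the bracket of a quadratic operator with one oscillator.
2. Use Schur's lemma to see that the representation is projective.
3. Find the cocycle as a vacuum expectation value.
4. Evaluate the resulting power sums and match their lower-order terms with zeta values.

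**What is new.** The contribution is the proof. We keep step 1 and replace steps 2–4 by one summation of the identity
$$[\Psi(A),E_k(B)]=E_k(AB)\mp E_{k-m}(BA),$$
where $E_k(B)$ is a single product of two oscillators, without normal ordering. Steps 1–2 alone are short, but leave the scalars unknown. About the same work here gives the scalars in their final, zeta-regularized form, by one formula valid on the whole superalgebra.

The argument treats bosons and fermions together. It uses no irreducibility, vacuum computation, power-sum identity, Wick theorem or vertex algebra theory. Its only outside input is the Laurent expansion of a geometric series.

**Credit for ideas.** Cutting off a quadratic sum and shifting its index is the method of [KR, Lecture 2] for the Virasoro algebra. The exponential weight is Lepowsky's point splitting [L], with a number in place of his formal variable. That a regularized trace fails to be cyclic by a local cocycle is familiar for pseudodifferential operators [CFNW], [CDMP]. Here that mechanism is applied to the Fock space operators themselves.

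## 2. Statement

All brackets are supercommutators. The indices $j,k,l,m,n$ lie in $\frac12\mathbb Z$. We write $\bar k\in\{0,1\}$ for $2k \bmod 2$, and $\bar u$ for the parity of a homogeneous element $u$.

### Oscillators

Let
$$W=\mathbb C[h(-1),h(-2),\dots]\otimes\textstyle\bigwedge\big(\psi(-\frac12),\psi(-\frac32),\dots\big)$$
be the usual Fock space, with $[h(j),h(k)]=j\delta_{j+k,0}$, $[\psi(j),\psi(k)]=\delta_{j+k,0}$ and $h(0)=0$. Put
$$a_k=\sqrt{-1}\,h(k),\quad \omega_k=k\qquad(\bar k=0);\qquad\qquad a_k=\psi(k),\quad \omega_k=1\qquad(\bar k=1).$$
Then $[a_j,a_k]=\omega_k\delta_{j+k,0}$. Let $V$ be the span of the $a_k$. Set $a^k=a_{-k}/\omega_k$ for $k\ne0$, and $a^0=0$. For $v\in V$,
$$v=\sum_k[a^k,v]\,a_k=\sum_k[v,a_k]\,a^k.\tag{1}$$

The normal ordered product ${:}a_ja_k{:}$ is $a_ja_k-[a_j,a_k]$ if $j>0$, and $a_ja_k$ otherwise. For fixed $j+k$, all but finitely many of these operators kill any given vector. The two fields are
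$$X_p(x)=\sum_{\bar k=p}a_kx^{-k}\qquad(p=0,1).$$

### Differential operators

Let $D=t\,d/dt$ and let $\theta$ be an odd variable. Let $\mathcal A_m$ consist of the operators
$$C=\begin{cases}t^m\big(C_0(D)\,\partial_\theta\theta+C_1(D)\,\theta\partial_\theta\big),&\bar m=0,\\[2pt] t^m\big(C_0(D)\,\theta+C_1(D)\,\partial_\theta\big),&\bar m=1,\end{cases}$$
where $C_0,C_1$ are polynomials and $C_0(0)=0$. The associative superalgebra $\mathcal A=\bigoplus_m\mathcal A_m$ is Milas's $\mathcal{SD}_{NS}$.

It acts on $\mathbb C[t^{\pm1}]\oplus t^{1/2}\theta\,\mathbb C[t^{\pm1}]$ and kills the constants. Identify the quotient by the constants with $V$, sending $t^k$ or $t^k\theta$ to $a_k$. For $A\in\mathcal A_m$ and $B\in\mathcal A_n$, with polynomial subscripts read mod 2,
$$Aa_k=A_{\bar k}(k)\,a_{k+m},\qquad (AB)_p(z)=A_{p+\bar n}(z+n)\,B_p(z).\tag{2}$$

Milas defines $\mathfrak g=\mathcal{SD}^+_{NS}=\bigoplus_m\mathfrak g_m$ as the fixed space of an involution. Writing $A_0(z)=zF(z)$, his conditions for $A\in\mathfrak g_m$ are
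$$\begin{aligned}&F(z)=F(-z-m),\quad A_1(z)=-A_1(-z-m)&&(\bar m=0),\\ &A_1(z)=F(-z-m)&&(\bar m=1).\end{aligned}$$
Since $[Aa_j,a_k]=A_{\bar j}(j)\,\omega_k\,\delta_{j+k+m,0}$, they say exactly that
$$[Au,v]=(-1)^{\bar u\bar v}[Av,u]\qquad(u,v\in V\text{ homogeneous}).\tag{3}$$
This is the orthosymplectic condition, so $\mathfrak g$ is a Lie superalgebra.

Put $\delta_s(x)=\sum_{k\in\mathbb Z+s}x^k$ and $K_s(y_1,y_2)=e^{-y_1D}\delta_s(t/x)e^{y_2D}$. Milas's generating series are
$$\begin{aligned}
\mathcal D^{y_1,y_2}(x)&=\big(K_0(y_1,y_2)+K_0(y_2,y_1)\big)D\,\partial_\theta\theta,\\
\bar{\mathcal D}^{y_1,y_2}(x)&=\big(K_0(y_1,y_2)-K_0(y_2,y_1)\big)\theta\partial_\theta,\\
G^{y_1,y_2}(x)&=K_{1/2}(y_1,y_2)\,D\theta+K_{1/2}(y_2,y_1)\,\partial_\theta .
\end{aligned}$$
The coefficient of $x^{-m}$ in $K_s(y_1,y_2)$ is $t^me^{y_1(-D-m)+y_2D}$. Exchanging $y_1$ and $y_2$ is therefore the substitution $D\mapsto-D-m$. Hence the coefficients of the three series lie in $\mathfrak g$ and span it.

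### The theorem

For $C\in\mathcal A_0$ with $C_p(z)=\sum_r c_{p,r}z^r$, define
$$\sigma_C(z)=\tfrac12\big(C_1(z)-C_0(z)\big),\qquad Z(C)=\tfrac12\sum_r\big(c_{1,r}\,\zeta(-r,\tfrac12)-c_{0,r}\,\zeta(-r)\big).$$
Here $\zeta(s,\nu)$ is the Hurwitz zeta function. Extend $\sigma$ and $Z$ linearly, by zero on $\mathcal A_m$ for $m\neq0$.

**Theorem 1.** *The assignments*
$$\begin{aligned}
\mathcal D^{y_1,y_2}(x)&\mapsto{:}X_0(e^{y_1}x)X_0(e^{y_2}x){:}\,,\\
\bar{\mathcal D}^{y_1,y_2}(x)&\mapsto{:}X_1(e^{y_1}x)X_1(e^{y_2}x){:}\,,\\
G^{y_1,y_2}(x)&\mapsto X_1(e^{y_1}x)X_0(e^{y_2}x)
\end{aligned}\tag{4}$$
*define a projective representation $\Psi$ of $\mathfrak g$ on $W$. More precisely, put $\Psi^\zeta=\Psi+Z$. Then for $A\in\mathfrak g_m$ and $B\in\mathfrak g_n$,*
$$[\Psi^\zeta(A),\Psi^\zeta(B)]=\Psi^\zeta([A,B])+\int_0^m\sigma_{AB}(z)\,dz.\tag{5}$$

**Normalization.** The factor $\sqrt{-1}$ in $a_k$ gives $[X_0(x_1),X_0(x_2)]=\sum_{k\in\mathbb Z} k(x_1/x_2)^k$, which is the commutator used in Milas's proof. We also omit a factor $\frac12$ that appears in his Proposition 2.2. These adjustments are needed. Without them, (4) would send $t^mD\,\partial_\theta\theta$ to twice the bosonic Virasoro operator $L(m)$, whereas the brackets require $-L(m)$.

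## 3. Proof of Theorem 1

**The map.** For every $C\in\mathcal A$, not only for $C\in\mathfrak g$, put
$$E_k(C)=\tfrac12(Ca_k)\,a^k,\qquad \Psi(C)=\sum_k{:}E_k(C){:}\,.$$

This map satisfies (4). Indeed, let $M$ be $D\partial_\theta\theta$, $\theta\partial_\theta$, $D\theta$ or $\partial_\theta$, and let $(p,q)$ be $(0,0)$, $(1,1)$, $(1,0)$ or $(0,1)$ respectively. The series $K_{|p-q|/2}(y_1,y_2)M$ sends $a_k$ to $\omega_k(e^{y_2}x)^kX_p(e^{y_1}x)$ if $\bar k=q$, and to $0$ otherwise. Since $\omega_ka^k=a_{-k}$, its image under $\Psi$ is $\frac12{:}X_p(e^{y_1}x)X_q(e^{y_2}x){:}$. Normal ordered products are supersymmetric, so the two halves of each series add up to (4).

Now fix $A\in\mathfrak g_m$ and $B\in\mathfrak g_n$, and put $\varepsilon=(-1)^{\bar m\bar n}$.

**Step 1: one oscillator.** Scalars drop out of brackets. So for homogeneous $v\in V$, the Leibniz rule, (3) and (1) give
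$$\begin{aligned}[\Psi(A),v]&=\tfrac12\sum_k\Big((Aa_k)[a^k,v]+(-1)^{\bar k\bar v}[Aa_k,v]\,a^k\Big)\\&=\tfrac12Av+\tfrac12\sum_k[Av,a_k]\,a^k=Av.\end{aligned}$$

**Step 2: two oscillators.** Put $l=k-m$ and write $Aa_l=\lambda a_k$. If $k,l\ne0$, then $Aa^k$ is a multiple of $a^l$. By (1) and (3), the coefficient is
$$[Aa^k,a_l]=(-1)^{\bar k\bar l}\lambda\,[a_k,a^k]=-(-1)^{\bar k\bar m}\lambda .$$
Hence
$$(Ba_k)(Aa^k)=-(-1)^{\bar k\bar m}(BAa_l)\,a^l.$$
This also holds if $k=0$ or $l=0$, when both sides vanish. By Step 1 and the Leibniz rule,
$$[\Psi(A),(Ba_k)a^k]=(ABa_k)\,a^k+(-1)^{\bar m(\bar n+\bar k)}(Ba_k)(Aa^k).$$
Combining the last two displays gives the key identity
$$\boxed{[\Psi(A),E_k(B)]=E_k(AB)-\varepsilon\,E_{k-m}(BA).}\tag{6}$$

**Step 3: summation.** For homogeneous $C$, the operator $E_k(C)$ equals ${:}E_k(C){:}$ unless $C\in\mathcal A_0$ and $k>0$. In that case
$$E_k(C)={:}E_k(C){:}+\tau_k(C),\qquad \tau_k(C)=\tfrac12[Ca_k,a^k]=-\tfrac12(-1)^{\bar k}C_{\bar k}(k).\tag{7}$$
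For real $y>0$ put
$$S_y(C)=\sum_ke^{-ky}E_k(C).$$
Applied to a vector, this is a finite sum plus a convergent numerical series times that vector. It may therefore be reindexed, and bracketed term by term with any operator.

For $\nu\in\{\frac12,1\}$ we have the classical expansion
$$\sum_{k\in\nu+\mathbb Z_{\ge0}}e^{-ky}=\frac{e^{-\nu y}}{1-e^{-y}}=\frac1y+\sum_{r\ge0}\zeta(-r,\nu)\frac{(-y)^r}{r!}\qquad(0<y<2\pi).$$
This is the formula $\zeta(-r,\nu)=-B_{r+1}(\nu)/(r+1)$ of [A, Theorem 12.13] in generating form. Applying $(-d/dy)^r$ gives
$$\sum_{k\in\nu+\mathbb Z_{\ge0}} k^re^{-ky}=\frac{r!}{y^{r+1}}+\zeta(-r,\nu)+O(y).$$
So if $\sigma_C(z)=\sum_rs_rz^r$, then by (7), on each vector,
$$S_y(C)=\sum_rs_r\frac{r!}{y^{r+1}}+\Psi^\zeta(C)+O(y).\tag{8}$$

Multiply (6) by $e^{(m-k)y}$ and sum over $k$:
$$e^{my}\,[\Psi(A),S_y(B)]=e^{my}S_y(AB)-\varepsilon\,S_y(BA).$$
Now compare constant terms in $y$. The polar part of (8) is scalar, so the left side gives $[\Psi^\zeta(A),\Psi^\zeta(B)]$. The constant term of $e^{my}\,r!/y^{r+1}$ is
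$$\frac{m^{r+1}}{r+1}=\int_0^mz^r\,dz,$$
so the right side gives $\Psi^\zeta(AB-\varepsilon BA)+\int_0^m\sigma_{AB}(z)\,dz$. This proves (5). Since $\Psi^\zeta-\Psi$ is scalar-valued, $\Psi$ is a projective representation. ∎

## 4. The central terms

### Monomials

The generators of Bloch and Milas are the following, with $r\ge0$ and sums over $j+l=m$:
$$L^{(r)}(m)=\tfrac12\sum(jl)^r\,{:}h(j)h(l){:}\,,\qquad \mathcal L^{(r)}(m)=\tfrac14\sum(l-j)(jl)^r\,{:}\psi(j)\psi(l){:}\,,$$
$$G^{(r)}(m)=\sum(-j)^r\,\psi(j)h(l).$$
By the definition of $\Psi$, they equal $\Psi(A)$ for these elements $A\in\mathfrak g_m$:

| | $A_0(z)$ | $A_1(z)$ | $Z(A)$ |
|---|---|---|---|
| $L^{(r)}(m)$ | $(-z)^{r+1}(z+m)^r$ | $0$ | $\frac{(-1)^r}2\zeta(-2r-1)\,\delta_{m,0}$ |
| $\mathcal L^{(r)}(m)$ | $0$ | $-(z+\frac m2)(-z)^r(z+m)^r$ | $\frac{(-1)^{r+1}}2\zeta(-2r-1,\frac12)\,\delta_{m,0}$ |
| $G^{(r)}(m)$ | $-\sqrt{-1}\,z(-z-m)^r$ | $-\sqrt{-1}\,z^r$ | $0$ |

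**Corollary 2.** *Take two generators of the same family, with labels $(r,m)$ and $(s,-m)$, and put $N=r+s$. For the families $L$, $\mathcal L$, $G$, the central term in (5) is respectively*
$$\frac{(N+1)!^2}{2\,(2N+3)!}\,m^{2N+3},\qquad \frac{N!\,(N+1)!}{4\,(2N+3)!}\,m^{2N+3},\qquad \frac{(-1)^r\,m^{N+2}}{(N+1)(N+2)}.$$
*For all other pairs of generators it is zero.*

*Proof.* By (2), the polynomial $2\sigma_{AB}(z)$ is respectively
$$\big(z(m-z)\big)^{N+1},\qquad\Big(\tfrac{m^2}4-z(m-z)\Big)\big(z(m-z)\big)^N,\qquad(-1)^r\big(z^N(m-z)+z(m-z)^N\big).$$
Integrate using
$$\int_0^mz^b(m-z)^c\,dz=\frac{b!\,c!}{(b+c+1)!}\,m^{b+c+1}.$$
For any other pair, $AB$ is zero or has nonzero degree. ∎

The first value is Bloch's. For $r=s=0$ the three values are $m^3/12$, $m^3/24$ and $m^2/2$, the familiar ones for central charges $1$, $\frac12$ and $\frac32$. The last two formulas correct the constants printed in the arXiv version of [M, §3.5], which has an extra factor $-4$ in the second and $(-1)^s$ in the third.

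### The cocycle before regularization

Identity (6) also identifies the central extension.

**Corollary 3.** *For $m\ge0$, $A\in\mathfrak g_m$ and $B\in\mathfrak g_{-m}$,*
$$[\Psi(A),\Psi(B)]=\Psi([A,B])-\tfrac12\sum_{0<k\le m}(-1)^{\bar k}A_{\bar k+\bar m}(k-m)\,B_{\bar k}(k).$$

*Proof.* Define $\tau_k$ for all $k$ by the formula in (7). By (2), $\varepsilon\,\tau_{k-m}(BA)=\tau_k(AB)$. So (6) reads
$$[\Psi(A),{:}E_k(B){:}]={:}E_k(AB){:}-\varepsilon\,{:}E_{k-m}(BA){:}+(\mathbf 1_{k>0}-\mathbf 1_{k>m})\,\tau_k(AB).$$
Sum over $k$. ∎

The scalar is $-\frac12$ times the super Kac–Peterson cocycle, written with half-integer fermion indices.

## 5. The five commutator formulas

The same method gives all of [M, Theorem 3.2] in one formula. Keep $x$ formal, but let $y_1,y_2$ be complex numbers, and read $(e^yx)^k$ as $e^{ky}x^k$. The regularized product of [L] and [M] is, in our normalization,
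$$P_{pq}(y_1,y_2;x)={:}X_p(e^{y_1}x)X_q(e^{y_2}x){:}+\delta_{p,q}\,g_p(y_1-y_2),\tag{9}$$
where
$$g_0(y)=-\frac{e^y}{(e^y-1)^2},\qquad g_1(y)=\frac{e^{y/2}}{e^y-1}.$$
Since $g_p(-y)=(-1)^pg_p(y)$, we have
$$P_{pq}(y_1,y_2;x)=(-1)^{pq}P_{qp}(y_2,y_1;x).\tag{10}$$

For $\operatorname{Re}y>0$ we have $g_p(y)=\sum_{k>0,\ \bar k=p}[a_k,a_{-k}]\,e^{-ky}$. Thus the regularized product is the ordinary product on a half-space:
$$P_{pq}(y_1,y_2;x)=X_p(e^{y_1}x)X_q(e^{y_2}x)\qquad\text{if }\operatorname{Re}(y_1-y_2)>0.\tag{11}$$
Each coefficient of $x$ converges as in Step 3, locally uniformly in $y_1,y_2$.

Fix $p_1,\dots,p_4\in\{0,1\}$. Write $1'=2$, $2'=1$, $3'=4$, $4'=3$, and put
$$\eta_1=(-1)^{p_1p_2},\qquad\eta_2=\eta_3=1,\qquad\eta_4=(-1)^{p_3p_4},\qquad \Delta_{\alpha\beta}=\delta_{(p_1+p_2)/2}\Big(\frac{e^{y_\alpha-y_\beta}x_1}{x_2}\Big).$$

**Theorem 4.** *Coefficientwise in $x_1,x_2$ and on each vector, as meromorphic functions of $y_1,\dots,y_4$,*
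$$\begin{aligned}&\big[P_{p_1p_2}(y_1,y_2;x_1),\,P_{p_3p_4}(y_3,y_4;x_2)\big]\\&\qquad=\sum_{\substack{\alpha\in\{1,2\},\ \beta\in\{3,4\}\\ p_\alpha=p_\beta}}\eta_\alpha\eta_\beta\;\partial_{y_\alpha}^{\,1-p_\alpha}\Big(\Delta_{\alpha\beta}\,P_{p_{\alpha'}p_{\beta'}}(y_{\alpha'}-y_\alpha+y_\beta,\ y_{\beta'};\,x_2)\Big).\end{aligned}$$

*Proof.* The oscillator relations and a shift of index give, respectively,
$$[X_p(e^yx_1),X_q(x_2)]=\delta_{p,q}\,\partial_y^{1-p}\delta_{p/2}(e^yx_1/x_2),\qquad \delta_{p/2}(z)X_q(zx)=\delta_{(p+q)/2}(z)X_q(x).$$
Let $P=P_{p_1p_2}(y_1,y_2;x_1)$. For $\beta=3,4$, these identities and the Leibniz rule yield
$$[P,X_{p_\beta}(e^{y_\beta}x_2)]=\sum_{\substack{\alpha\in\{1,2\}\\p_\alpha=p_\beta}}\eta_\alpha\,\partial_{y_\alpha}^{\,1-p_\alpha}\Big(\Delta_{\alpha\beta}\,X_{p_{\alpha'}}(e^{y_{\alpha'}-y_\alpha+y_\beta}x_2)\Big).\tag{12}$$

It suffices to prove the theorem on the open set $\operatorname{Re}(y_3-y_4)>|\operatorname{Re}(y_1-y_2)|$. There, by (11), its left side is
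$$[P,X_{p_3}(e^{y_3}x_2)]\,X_{p_4}(e^{y_4}x_2)+(-1)^{(p_1+p_2)p_3}\,X_{p_3}(e^{y_3}x_2)\,[P,X_{p_4}(e^{y_4}x_2)].$$
Substitute (12). Fixing a power of $x_1$ selects one term of each $\Delta_{\alpha\beta}$. In each remaining product of two fields, the exponents differ by $y_3-y_4\pm(y_1-y_2)$, which has positive real part. So every product converges and is given by (11).

The terms with $\beta=3$ are already in the stated form. In those with $\beta=4$, exchange the two arguments using (10). The resulting sign is
$$(-1)^{(p_1+p_2)p_3+p_{\alpha'}p_3}=(-1)^{p_\alpha p_3}=\eta_4.\qquad∎$$

Near $y=0$, each term is a holomorphic function divided by a product of linear forms. Expanding in any fixed field of iterated Laurent series therefore gives the identity in formal variables.

Parts (a)–(e) of [M, Theorem 3.2] are, up to misprints there, the cases
$$(p_1,p_2,p_3,p_4)=(0,0,0,0),\ (1,1,1,1),\ (1,0,1,0),\ (1,0,0,0),\ (1,0,1,1).$$
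To put them in his form, substitute (9) and use the delta series to move the fields from $x_2$ to $x_1$. The first case is also [L, Theorem 3.1].
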